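# Uniform bounds for the linearized Boltzmann operator from angular cutoff to non-cutoff: a proof at fixed deviation angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Zhou showed that the Dirichlet form of the linearized Boltzmann operator is equivalent, uniformly in the angular cutoff and up to a lower-order term, to a sum of three norms measuring weight, Sobolev regularity and regularity on the sphere. We give a short, self-contained proof of their theorem. The equivalence already holds for each single deviation angle, with constants independent of the angle. At a fixed angle it follows from an exact formula for Maxwellian molecules and one elementary upper bound. The argument covers every $\gamma>-3$ and $0<s<1$.

## 1. Introduction

Write $\mathcal L^\epsilon$ for the linearized Boltzmann operator in which deviation angles below the scale $\epsilon$ are removed. This family joins two different regimes:

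1. For $\epsilon>0$, the operator is bounded between weighted $L^2$ spaces and gains no regularity.
2. For $\epsilon=0$, it is an anisotropic diffusion of fractional order.

He and Zhou [10, Theorem 1.1] found one two-sided estimate that describes both regimes and the passage between them. Their results on the semigroup and on the nonlinear equation are built on it. Our aim is a simpler proof of that estimate in its full range. We do not revisit the applications.

### 1.1. The collision operator and its linearization

#### 1.1.1. Collision operator

For $v,v_*\in\mathbb R^3$ and $\sigma\in\mathbb S^2$, put
$$V=\frac{v+v_*}2,\qquad u=v-v_*,\qquad v'=V+\frac{|u|}2\sigma,\qquad v_*'=V-\frac{|u|}2\sigma .$$
Let $(\theta,\varphi)$ be polar coordinates of $\sigma$ with axis $u$. With the usual abbreviations $g_*=g(v_*)$, $h'=h(v')$, and so on,
$$Q^\epsilon(g,h)=\int_{\mathbb R^3\times\mathbb S^2}|u|^\gamma b^\epsilon(\cos\theta)\,(g_*'h'-g_*h)\,d\sigma\,dv_* .$$
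We make two assumptions.

- **(A-1)** $\gamma>-3$ and $0<s<1$. The function $b$ vanishes for $\theta>\pi/2$, and $K^{-1}\le b(\cos\theta)\sin^{2+2s}(\theta/2)\le K$ for $0<\theta\le\pi/2$.
- **(A-2)** $b^0=b$, and $b^\epsilon=b\,\big(1-\phi(\epsilon^{-1}\sin\frac\theta2)\big)$ for $\epsilon>0$. Here $\phi$ is smooth, $0\le\phi\le1$, $\phi=1$ on $[0,\frac34]$ and $\phi=0$ on $[\frac43,\infty)$.

#### 1.1.2. Linearized operator

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and
$$\mathcal L^\epsilon f=-\mu^{-1/2}\big(Q^\epsilon(\mu,\mu^{1/2}f)+Q^\epsilon(\mu^{1/2}f,\mu)\big).$$
For real $f$, set $Jf(v,v_*)=\mu_*^{1/2}f+\mu^{1/2}f_*$. The classical symmetrization gives
$$\langle\mathcal L^\epsilon f,f\rangle=\frac14\int|u|^\gamma b^\epsilon(\cos\theta)\big(Jf(v',v_*')-Jf(v,v_*)\big)^2\,d\sigma\,dv\,dv_* .\tag{1.1}$$
For rough $f$ we take (1.1) as the definition of the left side, with values in $[0,\infty]$.

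### 1.2. The problem and its difficulties

The problem is to find an explicit norm equivalent to (1.1), uniformly in $\epsilon$.

For $\epsilon=0$, the gain of Sobolev regularity goes back to [1], and sharp descriptions were given in [3, 8, 2, 9]. The treatment closest to ours is that of Lerner, Morimoto, Pravda-Starov and Xu [12]. They estimate the eigenvalues found by Wang Chang and Uhlenbeck [15] for $\gamma=0$. For $\gamma\ne0$ they use the coercivity and weighted comparison theorems of [3].

For $\epsilon>0$ each gain saturates at the scale $1/\epsilon$, so the norm no longer consists of fractional powers. In [10] the gains are established separately, using a geometric decomposition, dyadic decompositions in both velocity and frequency, and pseudo-differential commutators. The upper bound is deduced there from trilinear estimates. A further difficulty is the factor $|u|^\gamma$, which is singular or degenerate at $u=0$.

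### 1.3. Notations

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^3)$ or $L^2(\mathbb R^6)$. A subscript $\mu$ refers to $L^2(\mu\,dv)$. Put $\langle v\rangle=(1+|v|^2)^{1/2}$ and $|f|_{L^2_{\gamma/2}}=\|\langle v\rangle^{\gamma/2}f\|$.

Constants in $\lesssim$ and $\sim$ may depend on $\gamma$ and $\phi$, and also on $s$ and $K$ in statements involving $b^\epsilon$ or $W^\epsilon$. They never depend on $\epsilon$, $\theta$ or $f$.

Let $D=-i\nabla$ and $\Lambda=(-\Delta_{\mathbb S^2})^{1/2}$. Thus $\Lambda=\sqrt{l(l+1)}$ on spherical harmonics of degree $l$, and $\|\Lambda F\|=\|v\times\nabla F\|$. Functions of $\Lambda$ commute with every bounded operator that commutes with rotations, in particular with functions of $|v|$ and of $|D|$.

For a function $m\ge0$ on $[0,\infty)$, define
$$N(m;F)^2=\|m(|v|)F\|^2+\|m(|D|)F\|^2+\|m(\Lambda)F\|^2 .$$
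The norm of [10] is
$$|f|_{\epsilon,\gamma/2}=N\big(W^\epsilon;\langle v\rangle^{\gamma/2}f\big),\qquad W^\epsilon(r)=\langle r\rangle^s\phi(\epsilon r)+\epsilon^{-s}\big(1-\phi(\epsilon r)\big),$$
with $W^0(r)=\langle r\rangle^s$.

For a fixed angle $\theta$ we always write
$$t=\sin\tfrac\theta2,\qquad c=\cos\tfrac\theta2,\qquad m_\theta(r)=\min\{1,t\langle r\rangle\},\qquad N_\theta(F)=N(m_\theta;F).$$
Note that $t\|F\|\le N_\theta(F)\le\sqrt3\,\|F\|$. On functions of two velocities we use the seminorm
$$[G]_\theta^2=\int_{\mathbb R^6}\int_0^{2\pi}\big(G(v',v_*')-G(v,v_*)\big)^2\,\frac{d\varphi}{2\pi}\,dv\,dv_* .$$
Collisions preserve $|u|$, so (1.1) becomes
$$\langle\mathcal L^\epsilon f,f\rangle=\frac14\int_0^{\pi/2}\big[\,|u|^{\gamma/2}Jf\,\big]_\theta^2\,d\beta^\epsilon(\theta),\qquad d\beta^\epsilon=2\pi\, b^\epsilon(\cos\theta)\sin\theta\,d\theta .\tag{1.2}$$

### 1.4. Main results

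**Theorem 1.1** (He–Zhou). *Assume (A-1) and (A-2). For $0\le\epsilon\le\frac14$ and $f\in L^2_{\gamma/2}$,*
$$\langle\mathcal L^\epsilon f,f\rangle+|f|^2_{L^2_{\gamma/2}}\sim|f|^2_{\epsilon,\gamma/2}.$$

We obtain it by integrating the following estimate, in which $b$, $s$ and $\epsilon$ do not appear.

**Theorem 1.2.** *Let $\gamma>-3$. For $0<\theta\le\pi/2$ and $f\in L^2_{\gamma/2}$,*
$$\big[\,|u|^{\gamma/2}Jf\,\big]_\theta+t\,|f|_{L^2_{\gamma/2}}\sim N_\theta\big(\langle v\rangle^{\gamma/2}f\big).\tag{1.3}$$

**Remark 1.1.** The statement in [10] assumes $\gamma\le1$, $\gamma+2s>-1$ and $\epsilon\le\epsilon_0$ for some small $\epsilon_0$. Here the first two conditions are not needed, and $\epsilon_0=\frac14$.

**Remark 1.2.** The square of (1.3) can be integrated against any positive measure $\beta$ on $(0,\pi/2]$ with $\int t^2d\beta<\infty$. The role of $W^\epsilon(r)^2$ is then played by $\int m_\theta(r)^2d\beta$.

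### 1.5. Ideas and novelties

The proof has three steps.

- *Maxwellian molecules.* At a fixed angle, the main gain term is a product of a Gaussian in $v$, a Gaussian in $D$ and a function of $\Lambda$. These factors give the three parts of $N_\theta$ at once.
- *One upper bound.* The seminorm $[\cdot]_\theta$ is bounded by an $L^2$ norm, and also by $\theta$ times the norm of one derivative. Splitting a function into a rough and a smooth part combines these bounds. Factors depending on $|u|$ are never differentiated, so they may be singular or discontinuous.
- *General $\gamma$.* We bound $|u|^{\gamma/2}$ from below by a multiple of $\langle\delta u\rangle^{\gamma/2}\mathbf 1_{|u|\ge\delta}$. The same upper bound shows that the resulting seminorm is an $O(\delta)$ perturbation of the Maxwellian one.

Several ingredients come from earlier work. The factorization in Lemma 2.1 is the operator form of the eigenvalue formula of [15], and we prove it by Bobylev's exchange of directions [6]. The splitting is the $K$-functional method of real interpolation [5]. The slowly varying weight $\langle\delta v\rangle^{\gamma/2}$ is borrowed from the spectral gap arguments of [11, 7], which also reduce to $\gamma=0$. To our knowledge, what is new is the fixed-angle estimate (1.3), together with the use of one upper bound to obtain both of its directions.

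Beyond basic Fourier analysis and the spectral theorem, we use two textbook facts: the Funk–Hecke formula and Mehler's formula. Both are stated below.

### 1.6. Plan of the article

Section 2 proves both theorems, using two scalar inequalities checked in the appendix. Section 3, which is not needed for them, removes the lower-order term.

## 2. Bounds of the linearized operator at a fixed angle

Unless stated otherwise, $0<\theta\le\pi/2$. Then $t\sim\theta$ and $c^2\ge\frac12$.

### 2.1. Averages over circles

For $0<\alpha<\pi$, let $C_\alpha(x)$ be the circle of points $y$ with $|y|=|x|$ that make the angle $\alpha$ with $x$. Let $A_\alpha F(x)$ be the mean of $F$ over $C_\alpha(x)$.

The Funk–Hecke formula says that $A_\alpha$ multiplies spherical harmonics of degree $l$ by $P_l(\cos\alpha)$, where $P_l$ is the Legendre polynomial. So $A_\alpha$ is a function of $\Lambda$, preserves integrals, and is a self-adjoint contraction on $L^2$ and on $L^2(\mu)$. By Lemma 4.1,
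$$\min\{1,l\alpha\}^2\lesssim1-P_l(\cos\alpha)\le\min\{2,\tfrac12l^2\alpha^2\}\qquad(0<\alpha\le\pi/2).\tag{2.1}$$

We have $dv\,dv_*=dV\,du$. A collision fixes $V$ and moves $u$ to a point of $C_\theta(u)$. Therefore $[G]_\theta^2=2\langle(1-A_\theta)G,G\rangle$, with $A_\theta$ acting in $u$, and (2.1) gives
$$[G]_\theta\le2\|G\|,\qquad[G]_\theta\le\theta\,\|u\times\nabla_uG\| .\tag{2.2}$$
Here $\nabla_u=\frac12(\nabla_v-\nabla_{v_*})$. The second bound involves only derivatives along the spheres on which $V$ and $|u|$ are constant.

The measure defining $[\cdot]_\theta$ is invariant under exchange of the two particles, and under exchange of primed and unprimed velocities. Also, if $0\le\Phi\le\Psi$ are functions of $|u|$, then $[\Phi G]_\theta\le[\Psi G]_\theta$.

### 2.2. Lower bound for Maxwellian molecules

For $0<r<1$, define the Ornstein–Uhlenbeck operator
$$O_rh(v)=\int h\big(rv+\sqrt{1-r^2}\,z\big)\mu(z)\,dz .$$
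The space $L^2(\mu)$ is the orthogonal sum of the spaces $\mathcal H_n$ spanned by the Hermite polynomials of degree $n$. Mehler's formula says that $O_r=r^n$ on $\mathcal H_n$ [4, §2.7.1]. Since $O_r$ commutes with rotations, it commutes with $A_\alpha$. Hence $A_\alpha$ preserves each $\mathcal H_n$.

**Lemma 2.1.** *For $0<\theta<\pi$, let*
$$T_\theta h(v)=\int_{\mathbb R^3}\int_0^{2\pi}h(v')\,\mu_*\,\frac{d\varphi}{2\pi}\,dv_* .$$
*Then $T_\theta=A_{\theta/2}\,O_{\cos(\theta/2)}$.*

*Proof.* At each $v$, both sides integrate $h$ against a probability measure. It therefore suffices to take $h=e_\xi$, where $e_\xi(v)=e^{i\xi\cdot v}$.

The number $A_\alpha e_\xi(x)$ depends only on $|x||\xi|$ and $x\cdot\xi$, so $A_\alpha e_\xi(x)=A_\alpha e_x(\xi)$. Consequently the mean of $e^{i\xi\cdot v'}$ over $\varphi$ equals the mean over $\eta\in C_\theta(\xi)$ of
$$e^{i\xi\cdot V+i\eta\cdot u/2}=e^{i\xi^+\cdot v}\,e^{i\xi^-\cdot v_*},\qquad\xi^\pm=\tfrac12(\xi\pm\eta).$$
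Here $|\xi^-|=t|\xi|$, and $\xi^+$ runs uniformly over $C_{\theta/2}(c\xi)$. Integrating against $\mu_*$ and using the symmetry again, we get
$$T_\theta e_\xi(v)=e^{-t^2|\xi|^2/2}A_{\theta/2}e_v(c\xi)=e^{-t^2|\xi|^2/2}A_{\theta/2}e_{c\xi}(v)=A_{\theta/2}O_ce_\xi(v).\qquad\square$$

**Proposition 2.1.** *For $F\in L^2$,*
$$N_\theta(F)\lesssim[JF]_\theta+t\|F\| .$$

*Proof.* Put $h=\mu^{-1/2}F$, so that $JF=(\mu\mu_*)^{1/2}(h+h_*)$. The identity $\mu'\mu'_*=\mu\mu_*$ and the two symmetries of the measure give
$$\tfrac14[JF]_\theta^2=\int\mu\mu_*\,h\,(h+h_*-h'-h_*')\,\frac{d\varphi}{2\pi}\,dv\,dv_* .$$
Replacing $\sigma$ by $-\sigma$ turns $v_*'$ into $v'$ and $\theta$ into $\pi-\theta$. Thus
$$\tfrac14[JF]_\theta^2=\Big(\|h\|_\mu^2-\langle T_\theta h,h\rangle_\mu\Big)+\Big(\langle h,1\rangle_\mu^2-\langle T_{\pi-\theta}h,h\rangle_\mu\Big).\tag{2.3}$$

*Step 1: the second bracket.* By Lemma 2.1, $T_{\pi-\theta}=A_{(\pi-\theta)/2}O_t$. This operator equals $1$ on $\mathcal H_0$ and $tP_1(t)=t^2$ on $\mathcal H_1$. On $\mathcal H_n$ with $n\ge2$ its norm is at most $t^n\le t^2$. So the second bracket is at most $t^2\|F\|^2$ in absolute value.

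*Step 2: the first bracket.* The kernel of $\mu^{1/2}O_c\,\mu^{-1/2}$ is $(2\pi t^2)^{-3/2}$ times the exponential of
$$\frac{|y|^2-|v|^2}4-\frac{|y-cv|^2}{2t^2}=-\frac{t^2(|v|^2+|y|^2)}{4(1+c)^2}-\frac{c\,|v-y|^2}{2t^2}.$$
It follows that
$$\mu^{1/2}T_\theta\,\mu^{-1/2}=c^{-3/2}\,gHAg,\qquad g=e^{-\frac{t^2|v|^2}{4(1+c)^2}},\quad H=e^{-\frac{t^2|D|^2}{2c}},\quad A=A_{\theta/2}.$$
The operators $g,H,A$ are contractions, and $c^{-3/2}=1+O(t^2)$. By (2.3) and Step 1,
$$S:=\|F\|^2-\langle HAgF,gF\rangle\le\tfrac14[JF]_\theta^2+Ct^2\|F\|^2 .\tag{2.4}$$

*Step 3: the three gains.* For $0\le x\le1$ and $|y|\le1$ we have $1-xy\ge1-x$ and $2(1-xy)\ge1-y$. The second inequality is affine in $x$ and holds at $x=0$ and $x=1$. Since $H$ and $A$ commute, we obtain $3(1-HA)\ge(1-H)+(1-A)$. Hence
$$\begin{aligned}S&=\langle(1-g^2)F,F\rangle+\langle(1-HA)gF,gF\rangle\\&\ge\langle(1-g^2)F,F\rangle+\tfrac13\langle(1-H)gF,gF\rangle+\tfrac13\langle(1-A)gF,gF\rangle .\end{aligned}$$
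By $1-e^{-x}\sim\min\{1,x\}$ and (2.1),
$$1-g^2+t^2\sim m_\theta(|v|)^2,\qquad1-H+t^2\sim m_\theta(|D|)^2,\qquad1-A+t^2\sim m_\theta(\Lambda)^2 .$$
Therefore
$$S+t^2\|F\|^2\gtrsim\|m_\theta(|v|)F\|^2+\|m_\theta(|D|)gF\|^2+\|m_\theta(\Lambda)gF\|^2 .$$
We may replace $gF$ by $F$ on the right, because $m_\theta\le1$ and $\|F-gF\|\lesssim\|m_\theta(|v|)F\|$. Together with (2.4), this proves the proposition. $\square$

### 2.3. Upper bound

**Proposition 2.2.** *Let $\Phi$ be a measurable function of $|u|$ and let $a\in C^1(\mathbb R^6)$. Suppose that*
$$M(\Phi,a)^2:=\sup_v\int\Phi^2\,\langle v_*\rangle^2\big(a^2+|\nabla_{v,v_*}a|^2\big)\,dv_*<\infty .$$
*Then for every $F=F(v)\in L^2$,*
$$[\Phi aF]_\theta\lesssim M(\Phi,a)\,N_\theta(F),$$
*with a constant independent of $\Phi$ and $a$.*

*Proof.* *Step 1: splitting $F$.* Let $\chi(r)=\phi(tr)$. Then $0\le1-\chi\lesssim m_\theta$ and $t\langle r\rangle\chi\lesssim m_\theta$. Set
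$$\tilde F=\chi(|D|)\chi(\Lambda)F,\qquad F_1=\chi(|v|)\tilde F\in C_c^\infty .$$
The three cutoffs are contractions, and functions of $\Lambda$ commute with all of them. Hence
$$\begin{aligned}
\|F-\tilde F\|&\le\|(1-\chi(|D|))F\|+\|(1-\chi(\Lambda))F\|,\\
\|F-F_1\|&\le\|(1-\chi(|v|))F\|+\|F-\tilde F\|,\\
t\|\langle v\rangle F_1\|&\lesssim\|m_\theta(|v|)F\|+\|F-\tilde F\|,\\
t\|\nabla F_1\|&\lesssim t^2\|F\|+\|t|D|\chi(|D|)F\|,\\
t\|\Lambda F_1\|&\le\|t\Lambda\chi(\Lambda)F\| .
\end{aligned}$$
Every right side is $\lesssim N_\theta(F)$. Thus
$$\|F-F_1\|+t\big(\|\langle v\rangle F_1\|+\|\nabla F_1\|+\|\Lambda F_1\|\big)\lesssim N_\theta(F).\tag{2.5}$$

*Step 2: the two pieces.* Write $M=M(\Phi,a)$. The first bound in (2.2) gives
$$[\Phi a(F-F_1)]_\theta\le2M\|F-F_1\| .$$
For $F_1$ we use the second bound, in which $\Phi$ is not differentiated. Since $u=v-v_*$ and $|u|\le\langle v\rangle\langle v_*\rangle$,
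$$|u\times\nabla_u(aF_1)|\le|a|\big(|v\times\nabla F_1|+|v_*||\nabla F_1|\big)+\langle v_*\rangle|\nabla_{v,v_*} a|\,\langle v\rangle|F_1| .$$
Multiply by $\Phi$, square, and integrate in $v_*$ first. This yields
$$[\Phi aF_1]_\theta\lesssim M\,t\big(\|\Lambda F_1\|+\|\nabla F_1\|+\|\langle v\rangle F_1\|\big).$$
Adding the two pieces and using (2.5) finishes the proof. $\square$

### 2.4. Proofs of the main results

*Proof of Theorem 1.2.* Put $F_0=\langle v\rangle^{\gamma/2}f$.

*Step 1: the upper bound.* Let $a=\langle v\rangle^{-\gamma/2}\mu_*^{1/2}$. Exchanging the particles gives $[\,|u|^{\gamma/2}Jf\,]_\theta\le2[\,|u|^{\gamma/2}aF_0]_\theta$. Moreover,
$$M(|u|^{\gamma/2},a)^2\lesssim\sup_v\,\langle v\rangle^{-\gamma}\int|u|^\gamma\langle v_*\rangle^4\mu_*\,dv_*\lesssim1 .$$
Indeed, on $|u|\ge1$ we have $|u|^\gamma\lesssim\langle v\rangle^\gamma\langle v_*\rangle^{|\gamma|}$. On $|u|\le1$ we have $\langle v_*\rangle^4\mu_*\lesssim\langle v\rangle^\gamma$, and $|u|^\gamma$ is integrable there because $\gamma>-3$. Proposition 2.2 and $t\|F_0\|\le N_\theta(F_0)$ now give the direction $\lesssim$ of (1.3).

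*Step 2: comparison with Maxwellian molecules.* For $0<\delta\le1$, set
$$w(v)=\langle\delta v\rangle^{\gamma/2},\qquad F=wf\in L^2,\qquad\Phi=w(u)\mathbf 1_{|u|\ge\delta},\qquad q=\frac{w(v-v_*)}{w(v)} .$$
In this step the implied constants do not depend on $\delta$. The function $JF-\Phi Jf$ is the sum of
$$\mathbf 1_{|u|<\delta}\,\mu_*^{1/2}F+\mathbf 1_{|u|\ge\delta}\,(1-q)\mu_*^{1/2}F$$
and its image under exchange of the particles.

Since $|\nabla\log w|\le|\gamma|\delta/4$, we have $|\log q|\le|\gamma|\delta|v_*|$ and $|\nabla_{v,v_*}\log q|\le|\gamma|\delta$. So
$$|1-q|+|\nabla_{v,v_*} q|\lesssim\delta\,\langle v_*\rangle e^{|\gamma||v_*|}.$$
The Gaussian $\mu_*$ absorbs this growth, and the ball $|u|<\delta$ has volume $O(\delta^3)$. Thus
$$M\big(\mathbf 1_{|u|<\delta},\mu_*^{1/2}\big)\lesssim\delta^{3/2},\qquad M\big(\mathbf 1_{|u|\ge\delta},(1-q)\mu_*^{1/2}\big)\lesssim\delta .$$
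By Proposition 2.2,
$$[JF-\Phi Jf]_\theta\lesssim\delta\,N_\theta(F).\tag{2.6}$$
Combining this with Proposition 2.1, we find
$$N_\theta(F)\le C\big([\Phi Jf]_\theta+t\|F\|\big)+C\delta\,N_\theta(F),$$
where $C$ is independent of $\delta$ and $\theta$.

*Step 3: the lower bound.* Fix $\delta$ with $C\delta\le\frac12$. The last term is finite, so it can be absorbed. For this $\delta$ we have $\Phi\lesssim|u|^{\gamma/2}$ and $w\sim\langle v\rangle^{\gamma/2}$. Hence
$$N_\theta(F)\lesssim\big[\,|u|^{\gamma/2}Jf\,\big]_\theta+t\,|f|_{L^2_{\gamma/2}} .$$
Finally, $F_0=\rho F$, where $\rho=\langle v\rangle^{\gamma/2}/w$ is bounded and has bounded gradient. Apply Proposition 2.1 to $F_0$, and then Proposition 2.2 to the pair $(1,\rho\mu_*^{1/2})$:
$$N_\theta(F_0)\lesssim[\rho\mu_*^{1/2}F]_\theta+t\|F\|\lesssim N_\theta(F).\tag{2.7}$$
This proves the direction $\gtrsim$ of (1.3). $\square$

*Proof of Theorem 1.1.* By Lemma 4.2,
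$$\int m_\theta(r)^2\,d\beta^\epsilon(\theta)\sim W^\epsilon(r)^2\qquad(r\ge0).$$
Taking $r=0$ gives $\int t^2d\beta^\epsilon\sim1$. The spectral theorem for $|v|$, $|D|$ and $\Lambda$, together with Tonelli's theorem, gives
$$\int N_\theta\big(\langle v\rangle^{\gamma/2}f\big)^2\,d\beta^\epsilon(\theta)\sim|f|^2_{\epsilon,\gamma/2}.$$
Now square (1.3), integrate against $\beta^\epsilon$, and use (1.2). $\square$

## 3. Coercivity on the complement of the null space

Let $\mathbb P$ be the $L^2$ projection onto $\mathcal N=\mu^{1/2}\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$. It extends to $L^2_{\gamma/2}$ because the elements of $\mathcal N$ decay rapidly. In [10] the lower-order term is removed by means of the spectral gap estimates of [13, 14]. Our argument gives this refinement directly.

**Proposition 3.1.** *Under the assumptions of Theorem 1.1,*
$$\langle\mathcal L^\epsilon f,f\rangle\sim|f-\mathbb Pf|^2_{\epsilon,\gamma/2}.$$

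*Proof.* The function $J\mathbb Pf$ is unchanged by collisions, so we may assume $\mathbb Pf=0$. Only the lower bound needs proof.

Consider the part of $\mathcal H_n$ of spherical degree $l$, where $n-l$ is even and nonnegative. By Lemma 2.1, the form (2.3) acts there as multiplication by
$$\lambda_{n,l}=1+\mathbf 1_{n=0}-c^nP_l(c)-t^nP_l(t).$$
The pairs $(0,0)$, $(1,1)$, $(2,0)$ correspond to $\mathcal N$ and give $0$. Next, $\lambda_{2,2}=3c^2t^2$. For $n\ge3$ we have $\lambda_{n,l}\ge1-c^2-t^3\ge t^2/4$. Thus $t\|F-\mathbb PF\|\le[JF]_\theta$, and Proposition 2.1 improves to
$$N_\theta(F)\lesssim[JF]_\theta+t\|\mathbb PF\| .$$

Take $F=wf$ as in Section 2.4. Since $\mathbb Pf=0$, we have $\mathbb PF=\mathbb P\big((1-w^{-1})F\big)$. Also $|1-w^{-1}|\lesssim\delta|v|e^{|\gamma||v|}$. The Gaussian decay of the elements of $\mathcal N$ then gives
$$t\|\mathbb PF\|\lesssim\delta\,t\|F\|\le\delta N_\theta(F).$$
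For small $\delta$ this term is absorbed together with (2.6). Using (2.7), we obtain $N_\theta(\langle v\rangle^{\gamma/2}f)\lesssim[\,|u|^{\gamma/2}Jf\,]_\theta$. It remains to square and integrate against $\beta^\epsilon$. $\square$

## 4. Appendix

**Lemma 4.1.** *The bounds (2.1) hold for all integers $l\ge0$.*

*Proof.* The generating function of the Legendre polynomials is
$$\sum_lP_l(\cos\alpha)x^l=(1-xe^{i\alpha})^{-1/2}(1-xe^{-i\alpha})^{-1/2}.$$
Put $p_k=4^{-k}\binom{2k}k$. Comparing coefficients gives $\sum_{k=0}^lp_kp_{l-k}=1$ and
$$1-P_l(\cos\alpha)=\sum_{k=0}^lp_kp_{l-k}\big(1-\cos((l-2k)\alpha)\big).$$
The upper bound follows at once.

The sequence $kp_k^2$ increases and $p_1=\frac12$, so $p_k\ge\frac12(k+1)^{-1/2}$ for all $k\ge0$. Therefore
$$4\big(1-P_l(\cos\alpha)\big)\ge\frac1{l+1}\sum_{k=0}^l\big(1-\cos((l-2k)\alpha)\big)=1-\frac{\sin((l+1)\alpha)}{(l+1)\sin\alpha}.$$
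If $l\alpha\le\pi$, use $1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$. The middle expression is then at least $2\alpha^2l(l+2)/(3\pi^2)$. If $l\alpha\ge\pi$, then $(l+1)\sin\alpha\ge2$, and the last expression is at least $\frac12$. $\square$

A version of the next computation appears in the appendix of [10].

**Lemma 4.2.** *For $0\le\epsilon\le\frac14$ and $r\ge0$, we have $\int m_\theta(r)^2d\beta^\epsilon\sim W^\epsilon(r)^2$.*

*Proof.* Let $R=\min\{\langle r\rangle,1/\epsilon\}$. From its definition, $W^\epsilon(r)\sim R^s$. Since $\sin\theta\,d\theta=4t\,dt$, the integral is comparable to
$$I=\int_0^{1/\sqrt2}t^{-1-2s}\big(1-\phi(t/\epsilon)\big)\min\{1,t\langle r\rangle\}^2\,dt,$$
where $\phi(t/\epsilon)$ is read as $0$ if $\epsilon=0$.

Dropping the cutoff gives $I\lesssim\langle r\rangle^{2s}$. Bounding the minimum by $1$ gives $I\lesssim\epsilon^{-2s}$. So $I\lesssim R^{2s}$.

For the converse, let $\tau=\max\{\frac43\epsilon,\frac1{3\langle r\rangle}\}$. Then $\tau\sim1/R$ and $2\tau\le\frac23<\frac1{\sqrt2}$. On $[\tau,2\tau]$ the cutoff factor equals $1$ and the minimum is at least $\frac13$. Hence $I\gtrsim\tau^{-2s}\sim R^{2s}$. $\square$
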